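\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\hat{R}}
\newcommand{\F}{\hat{F}}
\newcommand{\RFF}{\hat{R}^{\hat{F}\hat{F}}}
\newcommand{\M}{\mathcal{M}(\R,\F)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}\nolimits}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\trq}{\mathop{\mathrm{Tr}}\nolimits_{\F}}
\newcommand{\trs}[1]{\mathop{\mathrm{Tr}}\nolimits_{\F(#1)}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eod}{\hfill\rule{2.5mm}{2.5mm}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1~}}

\title{A short proof of the Cayley-Hamilton-Newton identities
for quantum matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the Cayley-Hamilton-Newton
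identities of Isaev, Ogievetsky and Pyatov for the algebra $\M$ of a
compatible pair of R-matrices. Since $\F$ is closed, each of the two
properties of the quantum trace that are needed can be checked on a
single matrix. A shift endomorphism then reduces the identities to a
first order recursion.
\end{abstract}

The Cayley-Hamilton-Newton (CHN) identities expand the wedge and
symmetric powers of a quantum matrix in its matrix powers. Isaev,
Ogievetsky and Pyatov found them for the RTT-algebra \cite{IOP1} and
extended them to the algebras $\M$ \cite{IOP2}. The proof in \cite{IOP2}
quotes three properties of the quantum trace, computes the double twist
of $\R$, establishes a lemma with five relations, and then appeals to the
telescoping argument of \cite{IOP1}. The proof for half-quantum matrices
\cite{IO} relies on the same lemma. Variants of the identities have also
been derived from the RTT case in the presence of a quasitriangular Hopf
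algebra \cite{IOP3}, and within the theory of the $\star$-product of
quantum matrices \cite{OP1,OP2}.

In this note we prove the theorem of \cite{IOP2} without this
preparation. The key point is that, for a closed $\F$, every operator on
$V^{\otimes(k+1)}$ is a sum of products $X\F_kY$ with $X,Y$ acting on
$V^{\otimes k}$. An identity between bimodule maps may therefore be
checked on one generator. Two such checks replace the whole calculus of
the matrix $D$ that defines the quantum trace; we never commute $D$ with
an R-matrix. The rest is done by one endomorphism, which raises all
indices by one and commutes with the trace. Only two standard properties
of the $q$-antisymmetrizers are quoted, and their proof is recalled.

The simplification lies in the way the argument is carried out, and
several ingredients are known. The identities of Lemma~1 occur in
\cite{IOP2}, the second one as a formula for the double twist, and so
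does the braid $B$ used below. Our treatment of the trace imitates the
construction of the Ocneanu trace on Hecke algebras \cite{J}, and it
recasts the usual cancellation of a closed R-matrix by its skew inverse
(see \cite{O}). The shift is the Yang-Baxter endomorphism known in
operator algebras \cite{CL}. The absorption of an antisymmetrizer under
the trace comes from \cite{IOP1}. Counterparts of the final recursion
appear in \cite[Lemma~5.1]{OP1} and, in skein theory, in \cite{M}.

\head{1. Notation.}
Let $V$ be a finite-dimensional complex vector space and let
$\R,\F\in\Aut(V\otimes V)$ be a compatible pair of R-matrices:
\begin{gather}
\R_1\R_2\R_1=\R_2\R_1\R_2\,,\qquad \F_1\F_2\F_1=\F_2\F_1\F_2\,,
\label{ybe}\\
G_1\F_2\F_1=\F_2\F_1G_2\,,\qquad \F_1\F_2G_1=G_2\F_1\F_2
\label{compat}
\end{gather}
for $G=\R$. Here $G_k$ acts in the copies $k$ and $k+1$ of $V$.
By (\ref{ybe}), the relations (\ref{compat}) hold for $G=\F$ too.
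Hence they hold for $G=\RFF:=\F^2\R\F^{-2}$.

Given a unital algebra $\A$, put $E_k:=\End(V^{\otimes k})\otimes\A$.
We embed $E_k$ in $E_{k+1}$ by letting it act trivially on the last
space, so that $\A=E_0\subset E_1\subset\cdots$. The matrices $\R_k$ and
$\F_k$ commute with $E_{k-1}$. A product of subspaces means the linear
span of the products of their elements.

{\bf The matrix $\R$} is of Hecke type, $\R^2=I+(q-q^{-1})\R$, with
$q\neq0$ and $k_q:=q^{k-1}+q^{k-3}+\dots+q^{1-k}\neq0$ for $k\geq1$. The
$q$-antisymmetrizers and $q$-symmetrizers are given by
$A^{(1)}=S^{(1)}=I$ and
\begin{align*}
(k+1)_q\,A^{(k+1)}&=A^{(k)}(q^k-k_q\R_k)A^{(k)},\\
(k+1)_q\,S^{(k+1)}&=S^{(k)}(q^{-k}+k_q\R_k)S^{(k)}.
\end{align*}
Write $A^{(k)\up}$ for $A^{(k)}$ with each $\R_i$ replaced by $\R_{i+1}$.
It is standard (see, e.g., \cite[Section~2.1]{IO}) that\footnote{Let
$\R_w$ be the product of the $\R_i$ along a reduced word, of length
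$\ell(w)$, of a permutation $w$ of $k$ letters, and put
$C_k=\sum_w(-q)^{-\ell(w)}\R_w$. Pairing $w$ with $s_iw$ or $ws_i$ gives
$\R_iC_k=C_k\R_i=-q^{-1}C_k$ for $i<k$. So $C_k^2=\gamma_kC_k$ with
$\gamma_k=\prod_{j\leq k}q^{1-j}j_q$. Multiply the coset expansion
$C_{k+1}=C_k(1-q^{-1}\R_k+q^{-2}\R_k\R_{k-1}-\cdots)$ by $C_k$ on the
right to get $\gamma_kC_{k+1}=C_k(1-q^{-k}k_q\R_k)C_k$. Thus
$A^{(k)}=C_k/\gamma_k$. Listing $\R_1,\dots,\R_k$ in reverse order
preserves $C_{k+1}$ and turns $C_k$ into $C_k^{\up}$, which gives the
second formula.}
\begin{equation}
\big(A^{(k)}\big)^2=A^{(k)},\qquad
(k+1)_q\,A^{(k+1)}=A^{(k)\up}(q^k-k_q\R_1)A^{(k)\up}.
\label{antis}
\end{equation}
Unlike \cite{IOP2}, we do not assume that $\R$ is even.

{\bf The matrix $\F$} is closed: there is a matrix $\Psi$ with
$\Psi^{af}_{cg}\F^{gb}_{fd}=\delta^a_d\delta^b_c$, where repeated indices
are summed. The quantum trace is $\trq X:=\Tr(DX)$, with
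$D^a_b:=\Psi^{ac}_{bc}$. We write $\trs{i,\dots,j}$ when it is taken in
the spaces $i,\dots,j$. Clearly $\trs{k+1}\colon E_{k+1}\to E_k$ is a map
of $E_k$-bimodules. We use closedness only through the relations
\begin{equation}
E_{k+1}=E_k\F_kE_k\,,\qquad \trs{k+1}\F_k=I\qquad(k\geq1).
\label{closed}
\end{equation}
To see the first one, write $\F=e_{ac}\otimes\varphi^a_c$, where the
$e_{ac}$ are matrix units. Then
$(e_{ia}\otimes I)\F(e_{cj}\otimes I)=e_{ij}\otimes\varphi^a_c$, and the
$\varphi^a_c$ span $\End V$ because $\Psi^{af}_{cg}\varphi^g_f=e_{ca}$.
For the second one, a left inverse of a square matrix is a right inverse,
so $\F^{gb}_{fd}\Psi^{dh}_{be}=\delta^g_e\delta^h_f$; now contract $h$
with $e$.

\head{2. Quantum trace.}
We need two identities for matrices with arbitrary entries.

\head{Lemma 1.}{\em For $X\in E_k$ and $1\leq j<k$ (any $k\geq1$ in the
first identity),}
\begin{align}
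\trs{k+1}\big(\F_kX\F_k^{-1}\big)&=\trs{k}X\,,\label{inv}\\
\trs{j,j+1}\big(\R_jX\big)&=\trs{j,j+1}\big(X\RFF_j\big)\,.\label{cyc}
\end{align}

\noindent{\bf Proof.~}
Each identity is linear in $X$ and concerns two adjacent spaces, the
other spaces being spectators. We may therefore place these two spaces
where we like.

In (\ref{inv}) take $k=2$. Both sides are $E_1$-bimodule maps on
$E_2=E_1\F_1E_1$, so it is enough to take $X=\F_1$. By (\ref{ybe}) and
(\ref{closed}),
\[
\trs{3}\big(\F_2\F_1\F_2^{-1}\big)=\trs{3}\big(\F_1^{-1}\F_2\F_1\big)
=I=\trs{2}\F_1\,.
\]

In (\ref{cyc}) take $j=3$, $k=4$. Both sides are $E_2$-bimodule maps on
\[
E_4=(E_2\F_2E_2)\,\F_3\,(E_2\F_2E_2)
=E_2\F_2\,(E_1\F_1E_1)\,\F_3\F_2E_2=E_2BE_2\,,
\]
where $B:=\F_2\F_1\F_3\F_2$. So it is enough to take $X=B$. We have
$\trs{3,4}B=\trs{3}(\F_2\F_1\F_2)=\trs{3}(\F_1\F_2\F_1)=\F_1^2$. By
(\ref{compat}), $\R_3B=B\R_1$ and $B\RFF_3=\RFF_1B$. Hence
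\[
\trs{3,4}\big(\R_3B\big)=\F_1^2\R_1=\RFF_1\F_1^2
=\trs{3,4}\big(B\RFF_3\big)\,.
\]
This proves the lemma.\eod

\head{3. Algebra $\M$.}
From now on $\A=\M$ is the algebra generated by the entries of a matrix
$M\in E_1$ with the relations
\begin{equation}
\R_1M_{\ov1}M_{\ov2}=M_{\ov1}M_{\ov2}\RFF_1\,,\quad\text{where}\quad
M_{\ov1}:=M_1,\quad M_{\ov{k+1}}:=\F_kM_{\ov k}\F_k^{-1}.
\label{qma}
\end{equation}
Put $M_{[k]}:=M_{\ov1}\cdots M_{\ov k}\in E_k$. The {\em shift} of
$X\in E_k$ is
\[
X^{\up}:=(\F_1\cdots\F_k)\,X\,(\F_1\cdots\F_k)^{-1}\in E_{k+1}\,.
\]
It does not depend on $k$, since $\F_{k+1}$ commutes with $E_k$. So the
shift is an algebra endomorphism of $\bigcup_kE_k$, and it fixes
$E_0=\M$ pointwise.

\head{Lemma 2.}{\em
{\bf a)} $\R_i^{\up}=\R_{i+1}$, $\F_i^{\up}=\F_{i+1}$ and
$M_{\ov i}^{\up}=M_{\ov{i+1}}$.

{\bf b)} $\trs{k+1}(X^{\up})=(\trs{k}X)^{\up}$ for $X\in E_k$, $k\geq1$.

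{\bf c)} $\trs{j,j+1}(\R_jXM_{[k]})=\trs{j,j+1}(X\R_jM_{[k]})$ for
$X\in E_k$, $1\leq j<k$.}

\medskip\noindent{\bf Proof.~}
{\bf a)} The first two formulas follow from the second relation
(\ref{compat}). The third holds for $i=1$ by definition, and shifting
$M_{\ov{i+1}}=\F_iM_{\ov i}\F_i^{-1}$ carries it from $i$ to $i+1$.

{\bf b)} Conjugate (\ref{inv}) by $\F_1\cdots\F_{k-1}$.

{\bf c)} For $i\geq3$ we have $M_{\ov i}=UM_1U^{-1}$ with
$U=\F_{i-1}\cdots\F_1$, and $\RFF_1U=U\RFF_2$ by (\ref{compat}). So
$\RFF_1$ commutes with $M_{\ov i}$, and (\ref{qma}) gives
$\R_1M_{[k-j+1]}=M_{[k-j+1]}\RFF_1$. Shift this $j-1$ times and multiply
on the left by $M_{[j-1]}$, which commutes with $\R_j$. The result is
$\R_jM_{[k]}=M_{[k]}\RFF_j$. Now apply (\ref{cyc}) to $XM_{[k]}$.\eod

\head{4. Cayley-Hamilton-Newton identities.}
For a polynomial $Y$ in $\R_1,\dots,\R_{k-1}$ put
$\langle Y\rangle_k:=\trs{2,\dots,k}(YM_{[k]})\in E_1$. The powers, wedge
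powers and symmetric powers of $M$ are
\[
M^{\ov k}:=\langle\R_1\cdots\R_{k-1}\rangle_k\,,\qquad
M^{\wedge k}:=\langle A^{(k)}\rangle_k\,,\qquad
M^{\mathcal{S}k}:=\langle S^{(k)}\rangle_k\,.
\]
The elementary and complete symmetric functions are
$\sigma_k:=\trq M^{\wedge k}$ and $\tau_k:=\trq M^{\mathcal{S}k}$, with
$\sigma_0=\tau_0=1$. These are the definitions of \cite{IOP2}.

\head{Cayley-Hamilton-Newton theorem \cite{IOP2}.}{\em For every
$k\geq1$ the generating matrix of $\M$ satisfies}
\begin{align}
(-1)^{k-1}k_q\,M^{\wedge k}&=\sum_{i=0}^{k-1}(-q)^i\,M^{\ov{k-i}}\,\sigma_i\,,
\label{chn}\\
k_q\,M^{\mathcal{S}k}&=\sum_{i=0}^{k-1}q^{-i}\,M^{\ov{k-i}}\,\tau_i\,.
\label{chn2}
\end{align}

\noindent{\bf Proof.~}
Define a map of $E_1$ to itself by $\Phi(X):=\trs{2}(\R_1M_1X^{\up})$.
It satisfies $\Phi(Xc)=\Phi(X)c$ for $c\in\M$.

Let $Y$ be a polynomial in $\R_1,\dots,\R_{k-1}$. By Lemma~2a,
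$Y^{\up}$ commutes with $M_1$ and
$Y^{\up}M_{[k+1]}=M_1(YM_{[k]})^{\up}$. By Lemma~2b, the trace of this
matrix in the spaces $3,\dots,k+1$ is $M_1\langle Y\rangle_k^{\up}$.
Take the trace in the space $2$ as well, with or without a factor $\R_1$
on the left. Using Lemma~2b once more in the second case, we get
\begin{equation}
\langle\R_1Y^{\up}\rangle_{k+1}=\Phi\big(\langle Y\rangle_k\big)\,,\qquad
\langle Y^{\up}\rangle_{k+1}=M\,\trq\langle Y\rangle_k\,.
\label{step}
\end{equation}
In particular, $M^{\ov{k+1}}=\Phi(M^{\ov k})$.

The projector $A^{(k)\up}$ is a polynomial in $\R_2,\dots,\R_k$. By
Lemma~2c it can be moved cyclically inside $\langle\ \rangle_{k+1}$.
Therefore (\ref{antis}) and (\ref{step}) give
\begin{align*}
(k+1)_q\,M^{\wedge(k+1)}
&=\big\langle A^{(k)\up}(q^k-k_q\R_1)A^{(k)\up}\big\rangle_{k+1}\\
&=\big\langle(q^k-k_q\R_1)A^{(k)\up}\big\rangle_{k+1}
=q^kM\sigma_k-k_q\,\Phi(M^{\wedge k})\,.
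\end{align*}
Thus both sides of (\ref{chn}) solve the recursion
\[
X_1=M\,,\qquad X_{k+1}=\Phi(X_k)+(-q)^kM\sigma_k\,,
\]
and so they are equal.

Finally, as in \cite{IOP2}, replace $q$ by $-q^{-1}$. This preserves our
hypotheses, sends $k_q$ to $(-1)^{k-1}k_q$ and $A^{(k)}$ to $S^{(k)}$,
and turns (\ref{chn}) into (\ref{chn2}).\eod

\medskip
We close with the two consequences, also due to \cite{IOP2}, from which
the identities take their name.

\head{Newton relations.}
With $s_k:=\trq M^{\ov k}$, the quantum traces of (\ref{chn}) and
(\ref{chn2}) read
\[
(-1)^{k-1}k_q\,\sigma_k=\sum_{i=0}^{k-1}(-q)^is_{k-i}\,\sigma_i\,,\qquad
k_q\,\tau_k=\sum_{i=0}^{k-1}q^{-i}s_{k-i}\,\tau_i\,.
\]

\head{Cayley-Hamilton theorem.}
Suppose that $A:=A^{(n)}$ has rank one, as it does when $\R$ is even of
height $n$. For $x\in\End V$ we have $Ax_1A=\Tr(x_1A)\,A$, so Lemma~2c
gives
\[
\trq(xM^{\wedge n})=\trs{1,\dots,n}(Ax_1AM_{[n]})=\Tr(x_1A)\,\sigma_n\,.
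\]
Since $x$ is arbitrary, $M^{\wedge n}D=\Tr_{(2,\dots,n)}(A)\,\sigma_n$.
Then (\ref{chn}) with $k=n$ yields
\[
\sum_{i=0}^{n-1}(-q)^i\,M^{\ov{n-i}}D\,\sigma_i
+(-1)^n\,n_q\Tr_{(2,\dots,n)}(A^{(n)})\,\sigma_n=0\,.
\]

\end{document}
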